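\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wn}{wn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Loops of commutators and two-homology]{Loops of commutators and the Exel--Loring formula for discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat's extension of the Exel--Loring formula computes the trace of the K-theory class that a quasi-representation of a countable group assigns to a two-homology class. We give a short proof, valid for quasi-representations in any unital tracial $C^*$-algebra. It rests on Bott periodicity and one explicit loop of $3\times 3$ matrices. It uses neither an index theorem for elliptic operators nor Chern--Weil theory.
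\end{abstract}
\maketitle

\section{Introduction}

Two unitary matrices can almost commute and still be far from every commuting pair, as Kazhdan \cite{Kazhdan} and Voiculescu \cite{Voiculescu} discovered. One obstruction is the winding number of a loop of determinants \cite{Kazhdan}. Another, due to Loring \cite{Loring}, is the image of the Bott class of the two-torus under an approximate homomorphism. Exel and Loring \cite{EL} proved that the two agree; see \cite{Exel} for a second proof and \cite{HL} for unitaries in a tracial $C^*$-algebra. The formula was carried from $\Z^2$ to surface groups by Dadarlat \cite{D12} and by Carri\'on and Dadarlat \cite{CD}, and then to all countable groups by Dadarlat \cite{D22}. This note gives a direct proof of the last result.

Let $\G=F/R$ be a countable discrete group, with $F$ free. Write $\bar a\in\G$ for the image of $a\in F$, and let $[a,b]=aba^{-1}b^{-1}$. Hopf's isomorphism
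\[H_2(\G,\Z)\cong (R\cap[F,F])/[R,F]\]
describes two-homology classes by products of commutators that lie in $R$. These classes are mapped to K-theory by
\[\alpha^\G\colon H_2(\G,\Z)\xrightarrow{\ \beta^{B\G}\ }RK_0(B\G)\xrightarrow{\ \mu_1^\G\ }K_0(\ell^1(\G)),\]
where $\beta$ is the natural map of \cite{Matthey} and $\mu_1^\G$ is Lafforgue's assembly map \cite{Lafforgue}. The sign conventions are those of \cite{D22}; they are spelled out in Section~\ref{sec:assembly}.

Let $A$ be a unital $C^*$-algebra. A unital map $\pi\colon\G\to U(A)$ is \emph{$(S,\ep)$-multiplicative} if $\|\pi(st)-\pi(s)\pi(t)\|<\ep$ for all $s,t\in S$. We also write $\pi$ for its contractive linear extension to $\ell^1(\G)$, and apply it entrywise to matrices. If $p$ is an idempotent matrix over $\ell^1(\G)$ and $\|\pi(p)^2-\pi(p)\|<1/4$, then the spectrum of $\pi(p)$ misses the line $\operatorname{Re}z=1/2$. One then defines
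\[\pi_\sharp(p)=[\chi(\pi(p))]\in K_0(A),\]
where $\chi$ is the characteristic function of $\{\operatorname{Re}z>1/2\}$.

\begin{theorem}[Dadarlat, {\cite[Thm.~1.1]{D22}}]\label{thm:main}
Let $x\in H_2(\G,\Z)$ be the class of $\prod_{i=1}^g[a_i,b_i]\in R$, where $a_i,b_i\in F$. Fix idempotent matrices $p_0,p_1$ over $\ell^1(\G)$ with $\alpha^\G(x)=[p_0]-[p_1]$. Then there are a finite set $S\subset\G$ and $\ep>0$ with the following property. For every unital $C^*$-algebra $A$ and every $(S,\ep)$-multiplicative unital map $\pi\colon\G\to U(A)$, the class $\pi_\sharp(\alpha^\G(x)):=\pi_\sharp(p_0)-\pi_\sharp(p_1)$ is defined, the unitary $w=\prod_{i=1}^g[\pi(\bar a_i),\pi(\bar b_i)]$ satisfies $\|w-1\|<1$, and
\begin{equation}\label{eq:trace}
\tau_*\big(\pi_\sharp(\alpha^\G(x))\big)=\frac1{2\pi i}\,\tau(\log w)
\end{equation}
for every trace $\tau$ on $A$. When $A=M_n(\C)$, so that $K_0(A)=\Z$,
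\begin{equation}\label{eq:matrix}
\pi_\sharp(\alpha^\G(x))=\wn\det\big((1-t)1_n+tw\big)=\frac1{2\pi i}\Tr(\log w).
\end{equation}
\end{theorem}

Here $\log$ is the principal branch and $\wn$ is the winding number of a loop in $\C\setminus\{0\}$ parametrized by $t\in[0,1]$.

In \cite{D22} the theorem is deduced by naturality from the case of surface groups, and the main work lies in that case. There, an index theorem of Connes--Gromov--Moscovici type, obtained in \cite{D12} from the Mishchenko--Fomenko index theorem, turns the left side of \eqref{eq:trace} into a Chern number of an almost flat bundle. This number is computed in \cite{CD} using Chern--Weil theory for Hilbert module bundles and explicit triangulations of surfaces. The later papers \cite{DG1,DG2} quote Theorem~\ref{thm:main} from \cite{D22}.

The proof below replaces all of this by a single loop. There are two evident paths from $1_3$ to $\diag(w,1,1)$: the straight segment, and a path which is a product of commutators of paths. Their quotient is a loop, and so defines a class in $K_0(A)$. Determinants vanish on commutators, so they see only the segment; this gives the right sides of \eqref{eq:trace} and \eqref{eq:matrix} (Section~\ref{sec:loops}). For the genuine representation $\G\to U(C^*(\G))$, the loop is a clutching function and represents the image of $\alpha^\G(x)$ (Section~\ref{sec:assembly}). Naturality of the loop then yields the same statement for quasi-representations (Section~\ref{sec:quasi}). In particular, only flat bundles on the surface are needed, and no special case of Theorem~\ref{thm:main} is assumed.

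The ingredients have earlier sources. The $3\times3$ commutator is the one by which Milnor defines Steinberg symbols \cite[\S8]{Milnor}. Loday \cite{Loday} related two-homology to algebraic $K_2$, and Matthey and Oyono-Oyono \cite{MO} showed that in low degrees the assembly map factors through algebraic K-theory. Proposition~\ref{prop:assembly} is close in content to the degree two case of their theorem; we prove it directly and do not claim its statement as new. The de la Harpe--Skandalis determinant \cite{HS} already appears in \cite{CD}. Dadarlat and Glebe \cite[\S4]{DG1} use its vanishing on commutators to show that the right side of \eqref{eq:trace} lies in $\tau_*(K_0(A))$, and then invoke Theorem~\ref{thm:main} to name a class with this trace. Passing to a sequence algebra in order to make approximate relations exact is a standard device, used in index theory by Hanke and Schick \cite{HaS} and also in \cite{D22}.

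\section{Loops of commutators and winding numbers}\label{sec:loops}

Let $A$ be a unital $C^*$-algebra. Loops of invertible matrices are parametrized by $[0,1]$ and based at the identity. For an idempotent $p\in M_m(A)$, let
\[\lambda_p(t)=e^{2\pi it}p+1-p.\]
Bott periodicity \cite[\S9]{Blackadar} states that $[p]\mapsto[\lambda_p]$ defines a natural isomorphism
\[K_0(A)\longrightarrow\pi_1(GL_\infty(A))=\varinjlim_m\pi_1(GL_m(A)).\]
The group law on the right is given by pointwise products, and also by block sums. We denote by $\deg\lambda\in K_0(A)$ the class that corresponds to a loop $\lambda$.

For $A=M_n(\C)$ we have
\begin{equation}\label{eq:degdet}
\deg\lambda=\wn\det\lambda,
\end{equation}
since both sides are homomorphisms on $\pi_1(GL_\infty(A))$ that send $\lambda_p$ to the rank of $p$.

Let $\tau$ be a (bounded) trace on $A$, extended to matrices as $\tau\otimes\Tr$. For a smooth path $\xi\colon[0,1]\to GL_m(A)$, set
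\[\Delta_\tau(\xi)=\frac1{2\pi i}\int_0^1\tau\big(\xi'(t)\xi(t)^{-1}\big)\,dt.\]
The Leibniz rule and the trace property give $\Delta_\tau(\xi\eta)=\Delta_\tau(\xi)+\Delta_\tau(\eta)$ for pointwise products. Since the one-form $\tau(d\xi\,\xi^{-1})$ is closed, $\Delta_\tau$ is invariant under homotopies with fixed endpoints \cite[Lemme~1]{HS}. As $\Delta_\tau(\lambda_p)=\tau(p)$, it follows that every smooth loop $\lambda$ satisfies
\begin{equation}\label{eq:degtrace}
\tau_*(\deg\lambda)=\Delta_\tau(\lambda).
\end{equation}

Now let $\uu=(u_1,v_1,\dots,u_g,v_g)$ be a tuple of unitaries in $A$, and put $w=\prod_{i=1}^g[u_i,v_i]$. Let $O_t,O'_t\in SO(3)$ be the rotations by the angle $\pi t/2$ in the coordinate planes $(1,2)$ and $(1,3)$, respectively. The paths
\[U_i(t)=[\diag(u_i,1,1),O_t],\qquad V_i(t)=[\diag(v_i,1,1),O'_t]\]
start at $1_3$ and end at
\begin{equation}\label{eq:ends}
U_i(1)=\diag(u_i,u_i^{-1},1),\qquad V_i(1)=\diag(v_i,1,v_i^{-1}).
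\end{equation}
Therefore
\[W(t)=\prod_{i=1}^g[U_i(t),V_i(t)]\]
is a smooth path from $1_3$ to $\diag(w,1,1)$. If $\|w-1\|<1$, then
\begin{equation}\label{eq:loop}
L(t)=\diag\big((1-t)1+tw,\,1,\,1\big)\,W(t)^{-1}
\end{equation}
is a smooth loop in $GL_3(A)$, and we define
\[k(\uu)=\deg L\in K_0(A).\]
It is clear from the construction that every unital $*$-homomorphism $\varphi\colon A\to A'$ satisfies
\begin{equation}\label{eq:natural}
\varphi_*(k(\uu))=k(\varphi(\uu)).
\end{equation}

\begin{lemma}\label{lem:det}
If $\|w-1\|<1$, then $\tau_*(k(\uu))=\frac1{2\pi i}\tau(\log w)$ for every trace $\tau$ on $A$. If moreover $A=M_n(\C)$, then $k(\uu)=\wn\det((1-t)1_n+tw)$.
\end{lemma}

\begin{proof}
The map $\Delta_\tau$ is a homomorphism from the group of smooth paths in $GL_3(A)$ to $\C$, and $W$ is a product of commutators in that group. Thus $\Delta_\tau(W)=0$, and by \eqref{eq:degtrace},
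\[\tau_*(k(\uu))=\frac1{2\pi i}\int_0^1\tau\Big((w-1)\big(1+t(w-1)\big)^{-1}\Big)\,dt=\frac1{2\pi i}\,\tau(\log w).\]
In the matrix case $\det W(t)=1$ for all $t$, so the second assertion follows from \eqref{eq:degdet} and \eqref{eq:loop}.
\end{proof}

\section{Two-homology and clutching functions}\label{sec:assembly}

We first fix notation and record what is used about the maps in the statement of Theorem~\ref{thm:main}.

Let $Y$ be a wedge of $2g$ oriented circles $s_1,s_1',\dots,s_g,s_g'$, and let $\FF=\pi_1(Y)$ be the free group on these letters. Attaching the closed unit disc $D\subset\C$ to $Y$ along the word
\[r=\prod_{i=1}^g[s_i,s_i'],\]
read counterclockwise from $1\in\partial D$, produces the surface $\Sigma$ of genus $g$. We orient $\Sigma$ and $S^2=D/\partial D$ by means of $D$. The collapse map $c\colon\Sigma\to\Sigma/Y=S^2$ then satisfies $c_*[\Sigma]=[S^2]$.

Let $X$ be a finite connected pointed CW complex and $B$ a separable unital $C^*$-algebra. A homomorphism $\rho\colon\pi_1(X)\to GL_m(B)$ defines a flat bundle of right $B$-modules
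\[E_\rho=(\widetilde X\times B^m)/\pi_1(X),\qquad h\cdot(y,\xi)=(hy,\rho(h)\xi).\]
Let $j\colon\ell^1(\G)\to C^*(\G)$ be the canonical map. We need the following three facts.

\begin{enumerate}
\item[(a)] \emph{Hopf's isomorphism.} Since $\prod_i[\bar a_i,\bar b_i]=1$, there is a pointed map $f\colon\Sigma\to B\G$ that induces $s_i\mapsto\bar a_i$, $s_i'\mapsto\bar b_i$. Hopf's isomorphism matches the class of $\prod_i[a_i,b_i]$ with $f_*[\Sigma]$, up to an overall sign which is a matter of convention. In the convention of \cite{D22}, which follows \cite[2.2.4]{Loday},
\[x=-f_*[\Sigma].\]

\item[(b)] \emph{The map $\beta$.} The homomorphism $\beta^Z\colon H_2(Z,\Z)\to RK_0(Z)$ is natural in the connected pointed CW complex $Z$. Its composition with the degree two part $\ch_2$ of the Chern character is the canonical map $H_2(Z,\Z)\to H_2(Z,\Q)$; see \cite{Matthey}.

\item[(c)] \emph{The assembly map.} The composition $j_*\circ\mu_1^\G$ is Kasparov's assembly map $\mu^\G$ \cite{Lafforgue}, which is defined as the product with the Mishchenko bundle \cite[6.2]{Kasparov}. That is, if $\phi\colon X\to B\G$ induces $\sigma\colon\pi_1(X)\to\G\subset U(C^*(\G))$, then
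\[\mu^\G(\phi_*z)=[E_\sigma]\otimes_{C(X)}z,\qquad z\in K_0(X)=KK(C(X),\C).\]
\end{enumerate}

For $y\in H_2(X,\Z)$ and a bundle $E$ of finitely generated projective $B$-modules over $X$, write
\[\langle E,y\rangle=[E]\otimes_{C(X)}\beta^X(y)\in K_0(B).\]
This pairing is additive in each variable. Naturality of $\beta$ and of the Kasparov product gives
\begin{equation}\label{eq:pull}
\langle\phi^*E,y\rangle=\langle E,\phi_*y\rangle.
\end{equation}
In particular, the pairing vanishes on any bundle pulled back from a point or from a graph, because these spaces have no two-homology.

Given a loop $\lambda$ in $GL_m(B)$, let $H_\lambda$ be the bundle over $S^2$ with clutching function $\lambda$. Precisely, $H_\lambda$ is the quotient of $D\times B^m$ in which, for each $\eta\in B^m$, the points $(e^{2\pi i\theta},\lambda(\theta)\eta)$, $0\le\theta\le1$, are identified with one another.

\begin{lemma}\label{lem:sphere}
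$\langle H_\lambda,[S^2]\rangle=\deg\lambda$.
\end{lemma}

\begin{proof}
Both sides are homotopy invariant, additive under block sums, and zero on constant loops. By Bott periodicity it is therefore enough to consider $\lambda=\lambda_p$. Then $H_\lambda$ is the sum of $H\otimes pB^m$ and a constant bundle, where $H$ is the complex line bundle with clutching function $e^{2\pi i\theta}$. The section $z\mapsto(z,z)$ of $H$ has a single zero, of index $1$, so $c_1(H)$ takes the value $1$ on $[S^2]$. Since the trivial line bundle pairs to zero and $\ch([H]-1)=c_1(H)$, fact (b) gives $\langle H,[S^2]\rangle=1$. Hence $\langle H_\lambda,[S^2]\rangle=[p]$.
\end{proof}

\begin{lemma}\label{lem:clutch}
Let $\rho_t\colon\FF\to GL_m(B)$, $0\le t\le1$, be a pointwise continuous path of homomorphisms such that $\rho_0$ is trivial and $\rho_1(r)=1$. Regard $\rho_1$ as a homomorphism on $\pi_1(\Sigma)$. Then
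\[\langle E_{\rho_1},[\Sigma]\rangle=\deg\big(t\mapsto\rho_t(r)\big).\]
\end{lemma}

\begin{proof}
The universal cover $\widetilde Y$ is the Cayley tree of $\FF$. Let $\gamma\colon[0,1]\to\widetilde Y$ be the lift of the attaching loop of $D$ that runs from the vertex $1$ to the vertex $r$. The bundle $E=E_{\rho_1}$ is obtained from $E|_Y=(\widetilde Y\times B^m)/\FF$ by attaching $D\times B^m$ via
\[(e^{2\pi i\theta},\xi)\sim[\gamma(\theta),\xi].\]

We use the path $\rho_t$ to trivialize $E|_Y$. Define $\Phi_t\colon\widetilde Y\to GL_m(B)$ on the edge from $h$ to $hs$, where $h\in\FF$ and $s$ is one of the $2g$ generators, by
\[\theta\mapsto\rho_t(h)\rho_{\theta t}(s),\qquad 0\le\theta\le1.\]
These formulas agree at the vertices, where $\Phi_t(h)=\rho_t(h)$. Thus $\Phi_t(y)$ is continuous in $(t,y)$, and $\Phi_t(hy)=\rho_t(h)\Phi_t(y)$. It follows that $[y,\xi]\mapsto\Phi_1(y)^{-1}\xi$ is a well-defined trivialization of $E|_Y$. Put $\lambda=\Phi_1\circ\gamma$. In this trivialization, the point $(e^{2\pi i\theta},\lambda(\theta)\eta)$ of $D\times B^m$ is attached to a point with fibre coordinate $\eta$. This means that $E\cong c^*H_\lambda$. By \eqref{eq:pull} and Lemma~\ref{lem:sphere}, $\langle E,[\Sigma]\rangle=\deg\lambda$.

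Finally, the map $(t,\theta)\mapsto\Phi_t(\gamma(\theta))$ equals $1$ on the sides $t=0$ and $\theta=0$ of the unit square. Its restrictions to the other two sides are therefore homotopic loops. They are $\lambda$ and $t\mapsto\rho_t(r)$.
\end{proof}

Let $\ba=(\bar a_1,\bar b_1,\dots,\bar a_g,\bar b_g)$, viewed as a tuple of unitaries in $C^*(\G)$.

\begin{proposition}\label{prop:assembly}
$j_*(\alpha^\G(x))=k(\ba)$ in $K_0(C^*(\G))$.
\end{proposition}

\begin{proof}
Form the paths $U_i,V_i,W,L$ of Section~\ref{sec:loops} for the tuple $\ba$. Here $w=1$, so $L=W^{-1}$. Define $\rho_t\colon\FF\to GL_3(C^*(\G))$ by $\rho_t(s_i)=U_i(t)$ and $\rho_t(s_i')=V_i(t)$. Then $\rho_0$ is trivial and $\rho_t(r)=W(t)$.

By \eqref{eq:ends}, $\rho_1=\sigma\oplus\sigma'\oplus\sigma''$, where $\sigma$ is induced by $f$, the homomorphism $\sigma'$ is trivial on all $s_i'$, and $\sigma''$ is trivial on all $s_i$. Collapsing the circles $s_i'$ maps $Y$ onto a wedge $Y'$ of $g$ circles. This map makes $r$ null-homotopic, so it extends to $\Sigma\to Y'$, and $\sigma'$ factors through the induced map on $\pi_1$. Hence $E_{\sigma'}$ is pulled back from a graph and pairs to zero with $[\Sigma]$. The same holds for $E_{\sigma''}$. Using (a), (b), (c), and then Lemma~\ref{lem:clutch}, we obtain
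\[j_*(\alpha^\G(x))=-\langle E_\sigma,[\Sigma]\rangle=-\langle E_{\rho_1},[\Sigma]\rangle=-\deg W=k(\ba).\qedhere\]
\end{proof}

\section{From representations to quasi-representations}\label{sec:quasi}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that there are a finite set $S\subset\G$ and $\ep>0$ such that, for every unital $C^*$-algebra $A$ and every $(S,\ep)$-multiplicative unital map $\pi\colon\G\to U(A)$, both sides of
\begin{equation}\label{eq:K0}
\pi_\sharp(p_0)-\pi_\sharp(p_1)=k(\pi(\ba))
\end{equation}
are defined and are equal in $K_0(A)$. Given the claim, Lemma~\ref{lem:det} yields \eqref{eq:trace} and the first equality in \eqref{eq:matrix}. Taking $\tau=\Tr$ gives the rest of \eqref{eq:matrix}.

Suppose that the claim is false. Choose finite sets $S_1\subset S_2\subset\cdots$ with union $\G$, and $(S_n,1/n)$-multiplicative unital maps $\pi_n\colon\G\to U(A_n)$ for which its conclusion fails. Let $P=\prod_nA_n$ be the $C^*$-algebra of bounded sequences, $I\subset P$ the ideal of sequences tending to zero, and $q\colon P\to P/I$ the quotient map. Set $\Pi=(\pi_n)_n\colon\G\to U(P)$. Then $q\circ\Pi$ is a group homomorphism, so it extends to a unital $*$-homomorphism $\varphi\colon C^*(\G)\to P/I$. By linearity and continuity,
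\begin{equation}\label{eq:lift}
q\circ\Pi=\varphi\circ j\quad\text{on }\ell^1(\G).
\end{equation}

It follows that
\[\|\pi_n(p_l)^2-\pi_n(p_l)\|\to0\quad(l=0,1),\qquad\Big\|\prod_{i=1}^g[\pi_n(\bar a_i),\pi_n(\bar b_i)]-1\Big\|\to0.\]
After discarding finitely many indices, we may assume that all these norms are at most $1/5$. Then the element
\[\delta=\Pi_\sharp(p_0)-\Pi_\sharp(p_1)-k(\Pi(\ba))\in K_0(P)\]
is defined. Holomorphic functional calculus commutes with unital $*$-homomorphisms, and so does $k$ by \eqref{eq:natural}. The image of $\delta$ in $K_0(A_n)$ is therefore the difference of the two sides of \eqref{eq:K0} for $\pi_n$, which is nonzero for every $n$.

On the other hand, \eqref{eq:lift} and Proposition~\ref{prop:assembly} give
\[q_*(\delta)=\varphi_*\big(j_*(\alpha^\G(x))-k(\ba)\big)=0.\]
By half-exactness of $K_0$, the class $\delta$ comes from $K_0(I)=\bigoplus_nK_0(A_n)$. Its image in $K_0(A_n)$ thus vanishes for all but finitely many $n$, a contradiction.
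\end{proof}

\begin{remark}
The identity \eqref{eq:K0} involves no trace. It determines $\pi_\sharp(\alpha^\G(x))$ as an element of $K_0(A)$ for every unital $C^*$-algebra $A$, including its dependence on $\pi$ only through the $2g$ unitaries $\pi(\bar a_i),\pi(\bar b_i)$.
\end{remark}

\begin{remark}
Take $\G=\pi_1(\Sigma)$, and let $x=-[\Sigma]$ be the class of $r$. Then \eqref{eq:trace} becomes
\[\tau_*\big(\pi_\sharp(\mu_1^\G(\beta^\Sigma[\Sigma]))\big)=-\frac1{2\pi i}\,\tau\Big(\log\prod_{i=1}^g[\pi(\bar s_i),\pi(\bar s_i')]\Big).\]
This is the surface group formula of \cite[Thm.~4.2]{D12} and \cite[Thm.~2.3]{CD}, with the sign as given in \cite{D22}. The two theorems on which the original proof relies are thus consequences of the argument above.
\end{remark}

\end{document}
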